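\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tod}{\stackrel{\mathrm{(d)}}{\longrightarrow}}
\newcommand{\toP}{\stackrel{\mathrm{P}}{\to}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\N}{N}
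\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Disordered monomer-dimer model via vertex deletion]{Limit theorems for the disordered monomer-dimer model on cylinders via vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the limit theorems of Dey and Krishnan for the monomer-dimer model with i.i.d.\ weights on cylinder graphs. The free energy, the ground state energy, and the Gibbs mean and variance of the number of monomers all change little when a vertex is deleted. For any such quantity, one application of the Efron--Stein inequality reduces the central limit theorem to the classical one. The argument needs only two moments of the weights. It also determines when the limiting variances vanish, and gives the Brownian limit of the height function in path space.
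\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A matching $\fm$ of a finite graph is a set of edges, no two of which meet. Its edges are the dimers, and the vertices that it misses are the monomers, or unpaired vertices. Real weights $\nu_v$ on the vertices and $\omega_e$ on the edges determine a Hamiltonian, a partition function, a Gibbs measure and a ground state energy:
\[
\cH(\fm)=\sum_{v\text{ unpaired}}\nu_v+\sum_{e\in\fm}\omega_e,\quad
Z=\sum_{\fm}e^{\cH(\fm)},\quad
\mu(\fm)=\frac{e^{\cH(\fm)}}{Z},\quad
M=\max_{\fm}\cH(\fm).
\]
We write $Z_V$, $\mu_V$, $M_V$ for these objects on the subgraph induced by a vertex set $V$, with $Z_\emptyset=1$ and $M_\emptyset=0$. Sorting the matchings by what happens at a vertex $v\in V$ gives
\begin{equation}\label{eq:rec}
Z_V=e^{\nu_v}Z_{V-v}+\sum_{w\in V,\ w\sim v}e^{\omega_{vw}}Z_{V-v-w}.
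\end{equation}

Heilmann and Lieb~\cite{HL} deduced from~\eqref{eq:rec} that $Z$ does not vanish when the activities $e^{\nu_v}$ are replaced by complex numbers with positive real part; see also~\cite[Theorem~10.1]{COSW}. Zero-free regions lead to Gaussian fluctuations under the Gibbs measure, as in the work of Godsil~\cite{God}, Lebowitz, Pittel, Ruelle and Speer~\cite{LPRS}, and Michelen and Sahasrabudhe~\cite{MS}. Alimohammadi, Anari, Shiragur and Vuong~\cite{AASV} used them to bound monomer correlations uniformly in the weights.

Dey and Krishnan~\cite{DK} studied random weights on cylinder graphs. They proved laws of large numbers and central limit theorems for $\log Z$, $M$ and the number of monomers, and a Brownian limit for a height function. For the fluctuations due to the weights, they combine Hammersley's subadditive theorem, a dyadic subdivision, Rosenthal's inequality and Lyapunov's theorem. For the monomers, they study the interlacing and the empirical distribution of the Lee--Yang zeroes. Lam and Sen~\cite{LS} extended the free energy central limit theorem to graphs of bounded degree. They assume four moments, or $2+\varepsilon$ moments under subexponential growth, and use disagreement percolation and Chatterjee's form of Stein's method. Under further hypotheses they also treat the mean number of dimers. Krishnan and Ray~\cite{KR} obtained a central limit theorem for the ground state energy on tori by first proving a uniqueness theorem for ground states.

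In this article we reprove all the main results of~\cite{DK}, namely Theorems~1.1--1.8 there, starting from~\eqref{eq:rec}. Apart from the classical central limit theorem and other textbook facts, the only outside input for these results is the Efron--Stein inequality.

\subsection{Model}

Fix a finite simple graph $H$ on $h\ge1$ vertices.

\begin{definition}
The infinite cylinder $\cG$ has vertex set $\dZ\times V_H$. Two vertices $(i,b)$ and $(i',b')$ are adjacent if $i=i'$ and $b\sim b'$ in $H$, or if $|i-i'|=1$ and $b=b'$. Layer $i$ is the set $\{i\}\times V_H$. The cylinder graph $\cG_n$ is the subgraph induced by layers $1,\dots,n$.
\end{definition}

The weights on $\cG$ are independent. Those on vertices are distributed as $\nu$, those on edges as $\omega$, and throughout we assume
\[
\E(\nu^2+\omega^2)<\infty .
\]
The disorder is \emph{non-degenerate} if at least one of $\nu$, $\omega$ is not almost surely constant. We write $Z_n$, $\mu_n$, $M_n$ for the objects attached to $\cG_n$, and $\la\cdot\ra_n$ for the average under $\mu_n$. The symbols $\E$ and $\var$ refer to the weights. Let $U$ be the number of unpaired vertices, and $U_I$ the number of those whose layer lies in the integer interval $I=[k:l]$.

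\subsection{Main results}

All limits below are taken as $n\to\infty$.

\subsubsection{The free energy}

The first result contains Theorems~1.1 and~1.2 of~\cite{DK}.

\begin{thm}[Free energy]\label{thm:Z}
There are $f\in\dR$ and $\sigma_F\in[0,\infty)$ such that
\[
\frac{\log Z_n}{n}\toP f,\qquad
\frac{\var(\log Z_n)}{n}\to\sigma_F^2,\qquad
\frac{\log Z_n-\E\log Z_n}{\sqrt n}\tod\N(0,\sigma_F^2).
\]
Moreover, $\sigma_F>0$ if and only if the disorder is non-degenerate.
\end{thm}

\subsubsection{Annealed and quenched limits}

The next two results contain Theorems~1.3--1.6 of~\cite{DK}.

\begin{thm}[Unpaired vertices]\label{thm:U}
There are $u\in[0,h]$, $\sigma_Q\in(0,\infty)$ and $\sigma_A\in[0,\infty)$ such that
\[
\frac{\la U\ra_n}{n}\toP u,\qquad
\frac{\la U^2\ra_n-\la U\ra_n^2}{n}\toP\sigma_Q^2,\qquad
\frac{\var\la U\ra_n}{n}\to\sigma_A^2,
\]
and $n^{-1/2}(\la U\ra_n-\E\la U\ra_n)\tod\N(0,\sigma_A^2)$. Moreover, $\sigma_A>0$ if and only if the disorder is non-degenerate.
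\end{thm}

Here $u$ is a density per layer; the density per vertex is $u/h\in[0,1]$. The positivity statements in~\cite{DK} assume non-degeneracy tacitly. The one for $\sigma_A$ also requires bounded weights with $\omega-2\nu<-\log d_{\max}$, where $d_{\max}$ is the maximal degree. Gaussian edge weights are covered in~\cite{LS}.

\begin{thm}[Quenched joint CLT]\label{thm:Q}
Fix $p\ge1$ and $0=t_0<\dots<t_p=1$, and put $\Sigma=\diag(t_1-t_0,\dots,t_p-t_{p-1})$. Let $0=k_0<\dots<k_p=n$ be integers with $k_i/n\to t_i$, and let $I_i=[k_{i-1}+1:k_i]$. Then the law under $\mu_n$ of
\[
\Theta^Q_n:=n^{-1/2}\bigl(U_{I_i}-\la U_{I_i}\ra_n\bigr)_{1\le i\le p}
\]
converges weakly to $\N(0,\sigma_Q^2\Sigma)$, in probability.
\end{thm}

\subsubsection{The height function}

For $t\in[0,1]$, define the centered and scaled height function, and its annealed and quenched parts, by
\[
\widehat\theta_n(t)=n^{-1/2}\bigl(U_{[1:\lfloor nt\rfloor]}-ntu\bigr),\qquad
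\theta_n^A(t)=\la\widehat\theta_n(t)\ra_n,\qquad
\theta_n^Q=\widehat\theta_n-\theta_n^A .
\]

\begin{thm}[Brownian limit]\label{thm:BM}
Let $B,B'$ be independent standard Brownian motions, and let $\sigma^2=\sigma_Q^2+\sigma_A^2$.
\begin{enumerate}
\item[(i)] The finite-dimensional distributions of $\theta_n^Q$ under $\mu_n$ converge in probability to those of $\sigma_QB$.
\item[(ii)] Under the joint law of the weights and the matching, the finite-dimensional distributions of $(\theta_n^Q,\theta_n^A)$ converge to those of $(\sigma_QB,\sigma_AB')$. Hence those of $\widehat\theta_n$ converge to those of $\sigma B$.
\item[(iii)] Under the joint law, $\widehat\theta_n\tod\sigma B$ in the Skorokhod space $D[0,1]$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are Theorem~1.7 of~\cite{DK}, with the modes of convergence spelled out as in the proof given there. Part (iii) supplies the tightness left open in~\cite[Section~8.2]{DK}.

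\subsubsection{The ground state energy}

The last result contains Theorem~1.8 of~\cite{DK}.

\begin{thm}[Ground state energy]\label{thm:M}
There are $m\in\dR$ and $\sigma_M\in[0,\infty)$ such that
\[
\frac{M_n}{n}\toP m,\qquad
\frac{\var M_n}{n}\to\sigma_M^2,\qquad
\frac{M_n-\E M_n}{\sqrt n}\tod\N(0,\sigma_M^2).
\]
Moreover, $\sigma_M=0$ if and only if $\max(\nu,\omega/2)$ is almost surely constant.
\end{thm}

\subsection{Heuristics}

Following~\cite{DK}, we cut the cylinder into independent blocks, at a cost of order one per cut. Two observations shorten everything after that.

First, we apply the Efron--Stein inequality to the \emph{total error} of the cuts, treating each block as one variable. With $k$ blocks, the centered error is $O(\sqrt k)$, whatever their lengths. Blocks of a large \emph{fixed} length therefore suffice, and no dyadic scheme, triangular array or higher moment is needed. Block approximation is classical, and Ishitani~\cite{Ish} proved an early central limit theorem for subadditive processes. Inequalities of Efron--Stein type have also been applied to approximation errors before. Jing, Lam and Sen~\cite{JLS} do so for matchings on random graphs. Closest to our use is Su~\cite{Su}, who compares functionals on planar boxes with sums over cells of fixed size.

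Second, the induction of Heilmann and Lieb keeps the ratio $Z_V/Z_{V-v}$ in the right half-plane under a complex tilt. Its logarithm then has bounded imaginary part, and hence bounded Taylor coefficients. Up to factorials, these coefficients are the changes in the cumulants of $U$ when $v$ is deleted. This one bound replaces the analysis of the Lee--Yang zeroes in~\cite{DK}, and we need no estimate on the decay of correlations.

\subsection{Roadmap}

Section~\ref{sec:tech} lists the outside results and the notation. Section~\ref{sec:F} treats general functionals that are stable under vertex deletion, and proves Theorems~\ref{thm:Z} and~\ref{thm:M}. Section~\ref{sec:tilt} gives the cumulant bound. Theorems~\ref{thm:U} and~\ref{thm:Q} follow in Section~\ref{sec:U}, and Theorem~\ref{thm:BM} in Section~\ref{sec:BM}. Section~\ref{sec:further} discusses the limits of the method.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
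\section{Technical Results and Notation}\label{sec:tech}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Y$ be a square integrable function of independent random vectors $\eta_1,\dots,\eta_k$.

\begin{lem}[Efron--Stein; see {\cite[Theorem~3.1]{BLM}}]\label{lem:ES}
If, for each $j$, $Y_j$ is a square integrable function of $(\eta_i)_{i\ne j}$, then $\var Y\le\sum_{j=1}^k\E(Y-Y_j)^2$.
\end{lem}

The next two results are needed only for Theorem~\ref{thm:BM}(iii), which goes beyond~\cite{DK}.

\begin{lem}[McDiarmid; see {\cite[Theorem~6.2]{BLM}}]\label{lem:McD}
If changing any one $\eta_j$ changes $Y$ by at most $c$, then $\pr(|Y-\E Y|>r)\le2e^{-2r^2/(kc^2)}$ for $r>0$. In particular, $\E(Y-\E Y)^4\le c^4k^2$.
\end{lem}

\begin{lem}[Kolmogorov; see {\cite[Theorem~12.3]{Bil}}]\label{lem:Kol}
Let $X_n$ be continuous processes on $[0,1]$ with $X_n(0)=0$. If the fourth moment of $X_n(t)-X_n(t')$ is at most $C|t-t'|^2$ for all $n,t,t'$, then $(X_n)$ is tight in $C[0,1]$.
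\end{lem}

\subsection{Notation}
\begin{enumerate}
\item We write $\ol X=X-\E X$ and $\|X\|_2=(\E X^2)^{1/2}$.
\item An integer interval $I$ also stands for the vertex set $I\times V_H$, and $|I|$ is its number of layers. The interval $[k:k-1]$ is empty.
\item The vector $\xi_i$ lists the weights of the vertices and edges in layer $i$, and of the edges from layer $i$ to layer $i+1$. The $\xi_i$ are i.i.d.
\item With neighbors taken in the infinite cylinder, put
\[
D_v=4+|\nu_v|+\sum_{w\sim v}\bigl(1+|\omega_{vw}|+|\nu_w|\bigr),\qquad
W_k=2\sum_{v\text{ in layer }k}D_v .
\]
The number $K=\|W_k\|_2$ is finite and does not depend on $k$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free Energy: Vertex Deletion and Fluctuations}\label{sec:F}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Mean, variance and central limit theorem}

\begin{definition}
A family of real random variables $\Phi(V)$, indexed by the finite vertex sets of $\cG$, is \emph{admissible} if:
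\begin{enumerate}
\item[(a)] $\Phi(V)$ is a continuous function of the weights on the subgraph induced by $V$, and the same function serves for all translates of $V$ along $\dZ$;
\item[(b)] $\Phi(V\cup V')=\Phi(V)+\Phi(V')$ when $V,V'$ are disjoint and no edge joins them;
\item[(c)] $|\Phi(V)-\Phi(V-v)|\le D_v$ for all $v\in V$.
\end{enumerate}
We abbreviate $\Phi([k:l])$ to $\Phi[k:l]$, and $\Phi[1:n]$ to $\Phi_n$.
\end{definition}

\begin{lem}\label{lem:adm}
The families $\log Z_V$ and $M_V$ are admissible.
\end{lem}

\begin{proof}
Properties (a) and (b) are clear. Leaving $w$ unpaired shows that $Z_{V-v}\ge e^{\nu_w}Z_{V-v-w}$ and $M_{V-v}\ge\nu_w+M_{V-v-w}$. So~\eqref{eq:rec} and its analogue for maxima give
\[
e^{\nu_v}\le\frac{Z_V}{Z_{V-v}}\le e^{\nu_v}+\sum_{w\sim v}e^{\omega_{vw}-\nu_w},\qquad
\nu_v\le M_V-M_{V-v}\le\max\Bigl(\nu_v,\max_{w\sim v}(\omega_{vw}-\nu_w)\Bigr).
\]
Since $\log(1+\deg v)\le\deg v$, these imply (c).
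\end{proof}

Let $\Phi$ be admissible. Then $\Phi(\emptyset)=0$ by (b), so every $\Phi(V)$ is square integrable by (c). For $i\le k\le l$ we have
\begin{equation}\label{eq:cut}
\bigl|\Phi[i:l]-\Phi[i:k]-\Phi[k+1:l]\bigr|\le W_k .
\end{equation}
Indeed, deleting layer $k$ changes each of the first two terms by at most $W_k/2$, and after this deletion the expression vanishes by (b). Cutting at both ends of a block $[k:l]\subseteq[1:n]$ gives
\begin{equation}\label{eq:block}
\Phi_n=\Phi[k:l]+\bigl(\Phi[1:k-1]+\Phi[l+1:n]\bigr)+R,\qquad |R|\le W_{k-1}+W_l .
\end{equation}
The term in parentheses does not involve $\xi_k,\dots,\xi_l$.

\begin{lem}\label{lem:clt}
If $\Phi$ is admissible, there are $\phi\in\dR$ and $s\in[0,\infty)$ such that, for all $n$,
\begin{equation}\label{eq:meanvar}
|\E\Phi_n-n\phi|\le K\qquad\text{and}\qquad
\bigl|\,\|\ol{\Phi_n}\|_2-s\sqrt n\,\bigr|\le2K .
\end{equation}
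In particular, $n^{-1}\var\Phi_n\to s^2$ and $n^{-1}\Phi_n\toP\phi$. Moreover, $n^{-1/2}\,\ol{\Phi_n}\tod\N(0,s^2)$.
\end{lem}

\begin{proof}
Partition $[1:n]$ into intervals $I_1,\dots,I_k$, and put
\[
Y=\Phi_n-\sum_{j=1}^k\Phi(I_j),\qquad \eta_j=(\xi_i)_{i\in I_j}.
\]
Repeated use of~\eqref{eq:cut} gives $|\E Y|\le kK$. For each $j$, applying~\eqref{eq:block} to $I_j$ gives $Y=Y_j+R_j$, where $Y_j$ is a function of $(\eta_i)_{i\ne j}$ and $\|R_j\|_2\le2K$. By Lemma~\ref{lem:ES},
\begin{equation}\label{eq:key}
\Bigl\|\ol{\Phi_n}-\sum_{j=1}^k\ol{\Phi(I_j)}\Bigr\|_2\le2K\sqrt k .
\end{equation}

Let $\phi_n=n^{-1}\E\Phi_n$ and $s_n=n^{-1/2}\|\ol{\Phi_n}\|_2$. If all $k$ blocks have length $\ell$, the $\Phi(I_j)$ are independent copies of $\Phi_\ell$. The two bounds on $Y$ then give
\[
|\phi_{k\ell}-\phi_\ell|\le K/\ell,\qquad |s_{k\ell}-s_\ell|\le2K/\sqrt\ell .
\]
Exchanging $k$ and $\ell$, we get $|\phi_k-\phi_\ell|\le K/k+K/\ell$ and $|s_k-s_\ell|\le2K/\sqrt k+2K/\sqrt\ell$. So both sequences converge, say to $\phi$ and $s$. Letting $k\to\infty$ proves~\eqref{eq:meanvar}.

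Now fix $\ell$, and for general $n$ use $k=\lceil n/\ell\rceil$ blocks, all of length $\ell$ except that the last may be shorter. The classical central limit theorem gives $n^{-1/2}\sum_j\ol{\Phi(I_j)}\tod\N(0,s_\ell^2)$. By~\eqref{eq:key}, for every real $t$,
\[
\limsup_{n\to\infty}\Bigl|\E\exp\bigl(\ii t\,n^{-1/2}\,\ol{\Phi_n}\bigr)-e^{-t^2s_\ell^2/2}\Bigr|\le\frac{2K|t|}{\sqrt\ell}.
\]
Let $\ell\to\infty$.
\end{proof}

\subsection{Non-degeneracy}

To show that $s>0$, it is enough to compare two constant environments. Let $\Phi_\ell^{x,y}$ be the value of $\Phi_\ell$ when every vertex weight is $x$ and every edge weight is $y$. Bounding a variance from below by conditioning on disjoint blocks, as we do next, is an idea used by Wehr and Aizenman~\cite{WA}.

\begin{lem}\label{lem:zero}
If $s=0$ in Lemma~\ref{lem:clt}, then $\ell^{-1}\Phi_\ell^{x,y}\to\phi$ as $\ell\to\infty$ for every $(x,y)\in\supp\nu\times\supp\omega$.
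\end{lem}

\begin{proof}
Split $[1:k\ell]$ into consecutive blocks $I_1,\dots,I_k$ of length $\ell$, and let $\E_j$ be the conditional expectation given $(\xi_i)_{i\in I_j}$. Center~\eqref{eq:block} for the block $I_j$ and apply $\E_j$. The term in parentheses drops out, so
\[
\bigl|\E_j\ol{\Phi_{k\ell}}\bigr|\ge\bigl(|\ol{\Phi(I_j)}|-T_j\bigr)_+,
\qquad T_j:=\E_j\bigl(W_{(j-1)\ell}+W_{j\ell}\bigr)+2K .
\]
The law of this lower bound depends on neither $j$ nor $k$. The variables $\E_j\ol{\Phi_{k\ell}}$ are the projections of $\ol{\Phi_{k\ell}}$ onto the mutually orthogonal spaces of centered functions of one block. By Bessel's inequality,
\[
k\,\E\bigl(|\ol{\Phi_\ell}|-T_1\bigr)_+^2\le\var\Phi_{k\ell}.
\]
Divide by $k$ and let $k\to\infty$. As $s=0$, we obtain $|\Phi_\ell-\E\Phi_\ell|\le T_1$ almost surely.

Now $W_0+W_\ell$ is a constant plus a sum of absolute values of weights, and neither the constant nor the number of terms depends on $\ell$. The operator $\E_1$ keeps some of these terms and replaces the others by their means. Thus both sides of the last inequality are continuous in $(\xi_1,\dots,\xi_\ell)$, and it holds on the whole support of this vector. At the constant environment it gives $|\Phi^{x,y}_\ell-\E\Phi_\ell|\le C(1+|x|+|y|)$, with $C$ independent of $\ell$.
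\end{proof}

We separate constant environments by a standard conditioning bound on the Gibbs variance of $U$, which will also give $\sigma_Q>0$. For an edge $e=vw$ put
\[
q_e=\frac{\exp(\omega_e)}{\exp(\omega_e)+\exp(\nu_v+\nu_w)},\qquad
\gamma_e=4q_e(1-q_e)\prod_{e'\sim e}(1-q_{e'})\in(0,1],
\]
where $e'$ runs over the other edges of $\cG$ that meet $e$. Fix $b\in V_H$, and let $e_i$ be the edge from $(2i-1,b)$ to $(2i,b)$.

\begin{lem}\label{lem:gibbs}
For all values of the weights, $\la U^2\ra_n-\la U\ra_n^2\ge\sum_{i=1}^{\lfloor n/2\rfloor}\gamma_{e_i}$.
\end{lem}

\begin{proof}
Call $e$ free if no edge $e'\sim e$ is a dimer. Given the states of all other edges, $e$ is a dimer with probability $q_e$ if it is free, and $0$ otherwise. By successive conditioning, $e$ is therefore free with probability at least $\prod_{e'\sim e}(1-q_{e'})$.

Condition on the states of all edges other than the $e_i$. The $e_i$ are disjoint, so the free ones are dimers independently, with probabilities $q_{e_i}$. Since $U=nh-2|\fm|$, the conditional variance of $U$ is $\sum_{e_i\text{ free}}4q_{e_i}(1-q_{e_i})$. The variance is at least the mean of the conditional variance.
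\end{proof}

\begin{cor}\label{cor:const}
If the disorder is non-degenerate, there are $c>0$ and two points of $\supp\nu\times\supp\omega$ such that, for all $\ell\ge2$, the values of $\log Z_\ell^{x,y}$ at these points differ by at least $c\ell$. The same holds for $\la U\ra_\ell^{x,y}$.
\end{cor}

\begin{proof}
Let $\psi_\ell(r)=\log\sum_\fm e^{rU(\fm)}$, where $\fm$ runs over the matchings of $\cG_\ell$. In a constant environment $\cH=xU+y(\ell h-U)/2$, so
\begin{equation}\label{eq:const}
\log Z_\ell^{x,y}=\ell hy/2+\psi_\ell(x-y/2),\qquad
\la U\ra_\ell^{x,y}=\psi_\ell'(x-y/2).
\end{equation}
Apply Lemma~\ref{lem:gibbs} with vertex weights $r$ and edge weights $0$. It shows that $\psi_\ell''/\ell$ is bounded below by a positive constant on each compact interval, uniformly in $\ell\ge2$. Since $0\le\psi_\ell'\le\ell h$, integrating $\psi''_\ell$ over $[r-1,r]$ and over $[r,r+1]$ shows the same for $\psi_\ell'/\ell$ and for $h-\psi_\ell'/\ell$. Hence each of the four first partial derivatives of the functions in~\eqref{eq:const} has constant sign, and on a compact set has modulus at least a positive constant times $\ell$. By non-degeneracy, $\supp\nu\times\supp\omega$ contains two points that differ in exactly one coordinate. Integrate along the segment between them.
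\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:Z}}
Lemmas~\ref{lem:adm} and~\ref{lem:clt} give the three limits. If the disorder is non-degenerate, then $\sigma_F>0$ by Lemma~\ref{lem:zero} and Corollary~\ref{cor:const}. Otherwise $Z_n$ is deterministic. \qed

\subsection{Ground state energy}

The same lemmas apply at zero temperature.

\subsubsection{Proof of Theorem~\ref{thm:M}}
Lemmas~\ref{lem:adm} and~\ref{lem:clt} give the three limits. For even $\ell$, the graph $\cG_\ell$ has a perfect matching, so $M_\ell^{x,y}=\ell h\max(x,y/2)$. If $\sigma_M=0$, Lemma~\ref{lem:zero} therefore gives $\max(\nu,\omega/2)=m/h$ almost surely.

Conversely, suppose that $\max(\nu,\omega/2)=c$ almost surely. Then $\cH\le nhc$. By independence, either $\nu=c$ almost surely or $\omega=2c$ almost surely. For even $n$, the empty matching or a perfect matching then attains $nhc$, so $\var M_n=0$. \qed

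%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex Tilting and Cumulants}\label{sec:tilt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The estimates in this section hold for all values of the weights. Given numbers $a_v\in[-1,1]$, define
\[
U^a(\fm)=\sum_{v\text{ unpaired}}a_v,\qquad
Z_V^a(z)=\sum_{\fm}e^{\cH(\fm)+zU^a(\fm)}\quad(z\in\mathbb C),
\]
where $\fm$ runs over the matchings of the subgraph induced by $V$. For $j\ge1$, let $\kappa_j^a(V)$ be the $j$th cumulant of $U^a$ under $\mu_V$, that is, the $j$th derivative of $\log Z_V^a$ at $0$. We omit $a$ when $a\equiv1$. Thus $\kappa_1$ and $\kappa_2$ are the Gibbs mean and variance of $U$.

\begin{lem}\label{lem:cum}
For all $v\in V$ and $j\ge1$, we have $|\kappa_j^a(V)-\kappa_j^a(V-v)|\le2\,j!$.
\end{lem}

\begin{proof}
We first repeat the induction of Heilmann and Lieb~\cite{HL}. Let $|z|<\pi/2$. We claim that $Z_V^a(z)\ne0$, and that $r_{V,v}(z):=Z_V^a(z)/Z_{V-v}^a(z)$ has positive real part for every $v\in V$. This holds for $V=\emptyset$. If it holds for all proper subsets of $V$, then~\eqref{eq:rec} gives
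\[
r_{V,v}(z)=e^{\nu_v+a_vz}+\sum_{w\in V,\ w\sim v}\frac{e^{\omega_{vw}}}{r_{V-v,w}(z)} .
\]
Every term on the right has positive real part, which proves the claim for $V$.

So the principal logarithm $g(z)=\log r_{V,v}(z)=\sum_{j\ge0}c_jz^j$ is analytic for $|z|<\pi/2$, and $|\im g|<\pi/2$ there. Its coefficients are real, and $j!\,c_j=\kappa_j^a(V)-\kappa_j^a(V-v)$ for $j\ge1$. On the unit circle, $\im g(e^{\ii t})=\sum_{j\ge1}c_j\sin jt$. Therefore
\[
|c_j|=\Bigl|\frac1\pi\int_0^{2\pi}\im g(e^{\ii t})\sin jt\,dt\Bigr|
\le\frac12\int_0^{2\pi}|\sin jt|\,dt=2 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:cum}
The families $\kappa_1$ and $\kappa_2$ are admissible, and for all $j\ge1$,
\begin{equation}\label{eq:size}
|\kappa_j^a(V)|\le2\,j!\cdot\#\{v\in V:a_v\ne0\}.
\end{equation}
If $[1:n]$ is partitioned into intervals $I_1,\dots,I_p$ and $a$ equals a constant $a_i$ on each $I_i$, then
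\begin{equation}\label{eq:split}
\Bigl|\kappa_j^a[1:n]-\sum_{i=1}^pa_i^j\,\kappa_j(I_i)\Bigr|\le4h(p-1)\,j! .
\end{equation}
\end{cor}

\begin{proof}
Cumulants of independent variables add, so every $\kappa_j^a$ satisfies (b). For $\kappa_1$ and $\kappa_2$, property (a) is clear, and (c) follows from Lemma~\ref{lem:cum} because $D_v\ge4$. To get~\eqref{eq:size}, delete the vertices with $a_v\ne0$ one at a time; on what remains, $U^a=0$. Finally, the proof of~\eqref{eq:cut} used only (b) and (c), so it applies to $\kappa_j^a$ with $4h\,j!$ in place of $W_k$. Making $p-1$ cuts gives~\eqref{eq:split}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit Theorems for Unpaired Vertices}\label{sec:U}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Theorem~\ref{thm:U}}
Lemma~\ref{lem:clt} with $\Phi=\kappa_1$ gives $u$, $\sigma_A$ and the three limits for $\la U\ra_n$. We have $u\in[0,h]$ because $0\le U\le nh$. If the disorder is non-degenerate, then $\sigma_A>0$ by Lemma~\ref{lem:zero} and Corollary~\ref{cor:const}. Otherwise $\la U\ra_n$ is deterministic.

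Lemma~\ref{lem:clt} with $\Phi=\kappa_2$ shows that $n^{-1}\kappa_2[1:n]$ converges in probability to the constant $\sigma_Q^2:=\lim n^{-1}\E\kappa_2[1:n]$. By Lemma~\ref{lem:gibbs}, $\sigma_Q^2\ge\frac12\E\gamma_{e_1}>0$. \qed

\subsection{Proof of Theorem~\ref{thm:Q}}
Fix $\alpha\in\dR^p$, and write $\alpha_i=\lambda a_i$ with $\lambda>0$ and $|a_i|\le1$. Let $a$ equal $a_i$ on $I_i$. By~\eqref{eq:size}, the power series in
\[
\bigl\la e^{z(U^a-\la U^a\ra_n)}\bigr\ra_n=\exp\Bigl(\sum_{j\ge2}\frac{\kappa_j^a[1:n]}{j!}\,z^j\Bigr)
\]
has coefficients of modulus at most $2nh$. The identity holds near $0$ by the definition of cumulants, and hence for all $|z|<1$ by analyticity. Take $z=\ii\lambda n^{-1/2}$ with $n\ge4\lambda^2$. The terms with $j\ge3$ then have total modulus at most $4h\lambda^3n^{-1/2}$. Using~\eqref{eq:split} for the term $j=2$, we obtain
\begin{equation}\label{eq:cf}
\bigl\la e^{\ii\alpha\cdot\Theta_n^Q}\bigr\ra_n
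=\exp\Bigl(-\frac12\sum_{i=1}^p\alpha_i^2\,\frac{\kappa_2(I_i)}{n}+O(n^{-1/2})\Bigr),
\end{equation}
where the implied constant depends only on $\alpha$, $p$ and $h$.

By Theorem~\ref{thm:U} and translation invariance, $n^{-1}\kappa_2(I_i)\toP\sigma_Q^2(t_i-t_{i-1})$. Every subsequence has a further subsequence along which these $p$ limits hold almost surely. Along it, almost surely,~\eqref{eq:cf} tends to $\exp(-\sigma_Q^2\alpha^T\Sigma\alpha/2)$ for all $\alpha$ at once. L\'evy's continuity theorem finishes the proof. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Height Function and Brownian Motion}\label{sec:BM}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $I\subseteq[1:n]$ be an interval. Apply~\eqref{eq:split} with $j=1$, $p\le3$ and $a$ the indicator of $I$, and then apply~\eqref{eq:meanvar} to $\kappa_1$. This gives
\begin{equation}\label{eq:local}
\bigl|\la U_I\ra_n-u|I|-\ol{\kappa_1(I)}\bigr|\le8h+K .
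\end{equation}

\subsection{Proof of Theorem~\ref{thm:BM}}
Fix $0=t_0<\dots<t_p=1$ and take $k_i=\lfloor nt_i\rfloor$ in Theorem~\ref{thm:Q}. All our processes start at $0$, so it suffices to study their increments between the times $t_i$. The increments of $\theta_n^Q$ form the vector $\Theta_n^Q$, which proves (i).

Let $\Theta_n^A$ be the vector of increments of $\theta_n^A$. By~\eqref{eq:local}, it is within $O(n^{-1/2})$ of $n^{-1/2}(\ol{\kappa_1(I_i)})_{i\le p}$, whose coordinates are independent. So $\Theta_n^A\tod\N(0,\sigma_A^2\Sigma)$ by Theorem~\ref{thm:U}. Since $\Theta_n^A$ depends only on the weights, Theorem~\ref{thm:Q} and bounded convergence give, for $\alpha,\beta\in\dR^p$,
\[
\E\bigl\la e^{\ii(\alpha\cdot\Theta_n^Q+\beta\cdot\Theta_n^A)}\bigr\ra_n
=\E\Bigl[\bigl\la e^{\ii\alpha\cdot\Theta_n^Q}\bigr\ra_n\,e^{\ii\beta\cdot\Theta_n^A}\Bigr]
\to e^{-\sigma_Q^2\alpha^T\Sigma\alpha/2}\,e^{-\sigma_A^2\beta^T\Sigma\beta/2}.
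\]
This proves (ii).

For (iii), let $a$ be the indicator of a nonempty interval $I\subseteq[1:n]$, and let $C$ denote constants independent of $n$ and $I$. By~\eqref{eq:size},
\[
\bigl\la(U_I-\la U_I\ra_n)^4\bigr\ra_n=\kappa_4^a[1:n]+3\bigl(\kappa_2^a[1:n]\bigr)^2\le C|I|^2 .
\]
By Lemma~\ref{lem:cum}, deleting a layer $i\in I$ changes $\kappa_1(I)$ by at most $2h$, and the result does not involve $\xi_i$. So Lemma~\ref{lem:McD} applies with $c=4h$ and gives $\E\,\ol{\kappa_1(I)}^{\,4}\le C|I|^2$. Together with~\eqref{eq:local}, these bounds yield
\[
\E\bigl\la(U_I-u|I|)^4\bigr\ra_n\le C|I|^2 .
\]
Let $X_n$ interpolate $\widehat\theta_n$ linearly between the points $k/n$. We have just shown that $\E\la(X_n(t)-X_n(t'))^4\ra_n\le C|t-t'|^2$ when $t,t'$ are such points. The bound extends to $t,t'$ in one interval $[k/n,(k+1)/n]$ by linearity, and then to all $t,t'$ by the triangle inequality in $L^4$. By Lemma~\ref{lem:Kol}, $(X_n)$ is tight in $C[0,1]$. Since $\sup_t|X_n(t)-\widehat\theta_n(t)|\le hn^{-1/2}$, part (iii) follows from (ii). \qed

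%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Questions}\label{sec:further}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Heavy tails}
For $\kappa_1$ and $\kappa_2$, the variable $D_v$ can be replaced by the constant $4$ throughout. Theorems~\ref{thm:U}--\ref{thm:BM} therefore hold with no moment assumption. For $\log Z_n$ and $M_n$ the second moment is used in~\eqref{eq:key}, and one may ask for stable limits when it is infinite.

\subsection{Higher dimensions}
Lemma~\ref{lem:cum} holds on every finite graph, but Lemma~\ref{lem:clt} uses the geometry of the cylinder. In $\dZ^d$, our bound on the cost of cutting out a box of side $\ell$ has order $\ell^{d-1}$, while the proof needs $o(\ell^{d/2})$. The method thus does not recover the results of~\cite{LS,KR} on other graphs. It would be interesting to find equally short proofs of those.

\begin{thebibliography}{99}

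\bibitem{AASV}
Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D.~Vuong.
\newblock Fractionally log-concave and sector-stable polynomials: counting planar matchings and more.
\newblock arXiv:2102.02708, 2021.

\bibitem{Bil}
P.~Billingsley.
\newblock {\em Convergence of Probability Measures}.
\newblock Wiley, New York, 1968.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}.
\newblock Oxford University Press, 2013.

\bibitem{COSW}
Y.-B.~Choe, J.~G.~Oxley, A.~D.~Sokal, and D.~G.~Wagner.
\newblock Homogeneous multivariate polynomials with the half-plane property.
\newblock {\em Adv. in Appl. Math.}, 32:88--187, 2004.

\bibitem{DK}
P.~S.~Dey and K.~Krishnan.
\newblock Disordered monomer-dimer model on cylinder graphs.
\newblock arXiv:2109.12716, 2021. Theorem and section numbers refer to this version.

\bibitem{God}
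C.~D.~Godsil.
\newblock Matching behaviour is asymptotically normal.
\newblock {\em Combinatorica}, 1(4):369--376, 1981.

\bibitem{HL}
O.~J.~Heilmann and E.~H.~Lieb.
\newblock Theory of monomer-dimer systems.
\newblock {\em Comm. Math. Phys.}, 25:190--232, 1972.

\bibitem{Ish}
H.~Ishitani.
\newblock A central limit theorem for the subadditive process and its application to products of random matrices.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 12(3):565--575, 1976/77.

\bibitem{JLS}
S.~Jing, W.-K.~Lam, and A.~Sen.
\newblock Central limit theorem of maximum weight matching on random graphs with prescribed degrees.
\newblock arXiv:2609.39219, 2026.

\bibitem{KR}
K.~Krishnan and G.~Ray.
\newblock Uniqueness and CLT for the ground state of the disordered monomer-dimer model on $\mathbb Z^d$.
\newblock {\em Int. Math. Res. Not.}, 2025(12):rnaf169, 2025.

\bibitem{LS}
W.-K.~Lam and A.~Sen.
\newblock Central limit theorem in disordered monomer-dimer model.
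\newblock arXiv:2208.02151, 2022.

\bibitem{LPRS}
J.~L.~Lebowitz, B.~Pittel, D.~Ruelle, and E.~R.~Speer.
\newblock Central limit theorems, Lee--Yang zeros, and graph-counting polynomials.
\newblock {\em J. Combin. Theory Ser. A}, 141:147--183, 2016.

\bibitem{MS}
M.~Michelen and J.~Sahasrabudhe.
\newblock Central limit theorems and the geometry of polynomials.
\newblock arXiv:1908.09020, 2019.

\bibitem{Su}
Z.-Y.~Su.
\newblock How to improve on the Efron--Stein inequality.
\newblock arXiv:2611.31241, 2026.

\bibitem{WA}
J.~Wehr and M.~Aizenman.
\newblock Fluctuations of extensive functions of quenched random couplings.
\newblock {\em J. Statist. Phys.}, 60:287--306, 1990.

\end{thebibliography}

\end{document}
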